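\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amssymb,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\P{\mathbb P}
\def\bL{\mathbb L}
\def\X{\mathbb X}
\def\cF{\mathcal F}
\def\rF{\bm F}
\def\be{\mathbf e}
\newcommand{\ch}[2]{\langle #1,#2\rangle}

\title[Fixed genus factorizations: a short proof]{A short proof of the limit theorems\\ for random fixed genus factorizations\\ into transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray, Louf and Th\'evenin showed that an asymptotically uniform genus $g$ factorization of the $n$-cycle is obtained by inserting $2g$ random transpositions into a uniform minimal factorization. They deduced that the associated chord process converges to a piecewise rotation of its genus $0$ limit. We give a short proof of both results. The first follows from a count of descents and the law of a single factor in genus $0$. The second is reduced to the known genus $0$ theorem by a continuity argument. The same argument gives the convergence of the genus process, with a formula for its limit in every genus.
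\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview of the proof}
Write $[n]=\{1,\dots,n\}$ and $\gamma=(1\,2\,\cdots\,n)$. A \emph{factorization of genus $g$} is a list of $n-1+2g$ transpositions of $[n]$ whose product is $\gamma$. We denote by $\cF^g_n$ the set of these lists, and by $\rF^g_n$ a uniform random element of $\cF^g_n$. Throughout, $g$ is fixed and $n$ tends to infinity.

The enumeration of $\cF^g_n$ is classical. D\'enes \cite{Den} proved that $|\cF^0_n|=n^{n-2}$, and Jackson \cite[Corollary 4.2]{Jac} that
\[
\sum_{g\ge0}|\cF^g_n|\,\frac{z^{n-1+2g}}{(n-1+2g)!}=\frac1{n!}\big(e^{nz/2}-e^{-nz/2}\big)^{n-1};
\]
see \cite{CS} for a short derivation. Extracting a coefficient gives
\begin{equation}\label{eq:count}
|\cF^g_n|=\frac{(n-1+2g)!}{n!}\,n^{n-1+2g}\,[z^{2g}]\Big(1+\frac{z^2}{24}+\cdots\Big)^{n-1}
=\frac{n^{n-2+5g}}{24^g\,g!}\big(1+O(1/n)\big).
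\end{equation}

On the probabilistic side, F\'eray and Kortchemski \cite{FK} and Th\'evenin \cite{The} drew the factors of $\rF^0_n$ as chords of a disk and found the scaling limit of the resulting process. F\'eray, Louf and Th\'evenin \cite{FLT} then treated every fixed genus. They obtained a sampling algorithm, the scaling limit of the chords, and the limit of the genus of the prefixes. Their proof is, to our knowledge, the only one so far. It builds an asymptotic bijection between unicellular maps, which is controlled by a scheme decomposition, singularity analysis, and local and scaling limits of random trees. It then carries the steps of the genus $0$ proof (dual trees, shuffling of labels, matching of chords) through a discontinuous rotation.

We reprove these three results without maps or random trees. The proof rests on three observations.
\begin{itemize}
\item No bijection is needed. In view of \eqref{eq:count}, it is enough to show that the algorithm is \emph{at most} $2g$-to-one on most of its inputs.
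\item The only estimate needed on random factorizations is the explicit law of one factor in genus $0$.
\item The rotation is continuous at the Brownian triangulation. At finite times it can be discontinuous only because of short chords over the cut points, and a first moment bound excludes them. The genus $0$ theorem can therefore be used through its statement alone.
\end{itemize}

Our outside inputs are the enumeration above and the genus $0$ theorem, with the basic properties of its limit; \cite{FLT} relies on these too. We use no result of \cite{FLT}, but the algorithm, the limit objects and the idea of marking a trisection come from there. Trisections, their count by descents and their use to invert a gluing are due to Chapuy \cite{Cha10,Cha11}; see also \cite{CR} for a treatment in terms of permutations.

\medskip
\emph{Convention}: products of permutations are read from left to right, and $\kappa(\pi)$ is the number of cycles of $\pi$. Constants in $O(\cdot)$ depend only on $g$. Results of \cite{FLT} are numbered as in the arXiv version.

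\subsection{Random generation in genus $g$}
Let $g\ge1$, $m=n-1+2g$ and $F\in\cF^{g-1}_n$. Choose $v<w$ in $[m]$ and $a<b<c$ in $[n]$, uniformly and independently.\footnote{The introduction of \cite{FLT} prints $[1,n+1-2g]$ for the range of $v,w$, while Section 3 there uses $[m]$. The two choices differ by $O(1/n)$ in total variation.} The random factorization $\Lambda(F)$ is defined in two steps.
\begin{enumerate}
\item Insert $(a\,c)$ and $(a\,b)$ into $F$ so that they occupy positions $v$ and $w$ respectively. If the product of the new list is not an $n$-cycle, exchange the two inserted factors. If it is still not an $n$-cycle, the algorithm fails and returns a symbol $\dag$.
\item Otherwise, let $\zeta$ be this $n$-cycle and let $\sigma$ be the permutation with $\sigma(1)=1$ and $\sigma^{-1}\zeta\sigma=\gamma$. Replace every factor $(i\,j)$ by $(\sigma(i)\,\sigma(j))$. The result is $\Lambda(F)\in\cF^g_n$.
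\end{enumerate}
We set $\Lambda(\dag)=\dag$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{FLT}}]\label{thm:gen}
For $g\ge1$, we have $d_{TV}\big(\Lambda(\rF^{g-1}_n),\rF^g_n\big)\to0$. Consequently $d_{TV}\big(\Lambda^g(\rF^0_n),\rF^g_n\big)\to0$.
\end{theorem}

\subsection{Scaling limits of sieves}
We identify $\T=\R/\Z$ with the unit circle through $x\mapsto e^{-2\pi ix}$. The chord joining $x$ and $y$ is denoted by $\ch xy$; it is \emph{degenerate} if $x=y$. Its \emph{length} is the distance between $x$ and $y$ in $\T$. A \emph{sieve} is a compact union of chords containing the circle, and a \emph{lamination} is a sieve formed by noncrossing chords. The \emph{chords of} a sieve are the chords contained in it. Sieves are compared with the Hausdorff distance $d_H$.

The transposition $(i\,j)$ is drawn as $\ch{i/n}{j/n}$. For a factorization $F$ and $k\in[0,\infty]$, let $\X_k(F)$ be the union of the circle and of the chords of the factors with index at most $k$. We write $\X(F)=\X_\infty(F)$.

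Let $\be$ be a normalized Brownian excursion. Call $\ch xy$ a \emph{leaf} if $0\le x\le y\le 1$ and $\be(x)=\be(y)=\min_{[x,y]}\be$. The union of the leaves is the \emph{Brownian triangulation} $\bL_\infty$. Almost surely, distinct leaves do not meet in the open disk, and $\bL_\infty$ has Hausdorff dimension $3/2$, hence empty interior \cite{Ald,LGP}. Revealing leaves in a Poissonian way, Th\'evenin constructs laminations $(\bL_s)_{s\ge0}$ that increase and converge to $\bL_\infty$ as $s\to\infty$. He proves the following.

\begin{theorem}[{\cite[Theorem 1.2]{The}}]\label{thm:zero}
The process $\big(\X_{s\sqrt n}(\rF^0_n)\big)_{s\in[0,\infty]}$ converges in distribution to $(\bL_s)_{s\in[0,\infty]}$ for the Skorokhod $J_1$ topology.
\end{theorem}

For $0<A<B<C<1$, let $\Psi_{A,B,C}$ be the bijection of $\T$ that exchanges the arcs $(A,B]$ and $(B,C]$:
\[
\Psi_{A,B,C}(x)=\begin{cases}x+C-B&\text{if }A<x\le B,\\ x+A-B&\text{if }B<x\le C,\\ x&\text{otherwise.}\end{cases}
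\]
Let $(A_i,B_i,C_i)_{i\le g}$ be independent uniform increasing triples in $(0,1)$, independent of $(\bL_s)$. Set
\[
\Psi_i=\Psi_{A_i,B_i,C_i},\qquad \Psi^i=\Psi_i\circ\dots\circ\Psi_1,\qquad \Psi=\Psi^g,
\]
with $\Psi^0$ the identity. For a sieve $L$, let $R^g(L)$ be the closure of the union of the chords $\ch{\Psi(x)}{\Psi(y)}$, where $\ch xy$ runs over the chords of $L$. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{FLT}}]\label{thm:main}
For every $g\ge0$, jointly in distribution,
\[
\X(\rF^g_n)\longrightarrow R^g(\bL_\infty)\qquad\text{and}\qquad
\big(\X_{s\sqrt n}(\rF^g_n)\big)_{s\ge0}\longrightarrow\big(R^g(\bL_s)\big)_{s\ge0}.
\]
The first convergence is for $d_H$, and the second for the $J_1$ topology on $\R_+$.
\end{theorem}

We keep the time normalization of \cite{The}. The one of \cite{FLT} differs by a constant factor, which is already present in genus $0$ and commutes with $R^g$.

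\subsection{The genus process}\label{ssec:introgenus}
The \emph{genus} $G(f)$ of a list $f$ of transpositions is the least $h$ such that $f$ is a prefix of an element of $\cF^h_n$. We write $F|_k$ for the prefix of $F$ made of the factors with index at most $k$.

Let $\hat A_i,\hat B_i,\hat C_i$ be the preimages of $A_i,B_i,C_i$ under $\Psi^{i-1}$, and set
\[
E_i=\{\hat A_i,\hat B_i,\hat C_i\},\qquad E=E_1\cup\dots\cup E_g,\qquad \rho=\prod_{i=1}^g(\hat A_i\,\hat B_i\,\hat C_i).
\]
The elements of $E$ are the \emph{cut points}. If no nondegenerate chord of a lamination $L$ ends in $E$, we define a permutation $P_L$ of $E$ as follows. Two points are in the same cycle when no chord of $L$ separates them, and each cycle follows the circular order of $\T$.

\begin{theorem}\label{thm:genus}
The process $\big(G(\rF^g_n|_{s\sqrt n})\big)_{s\ge0}$ converges in distribution, for the $J_1$ topology, to
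\[
G_s=\tfrac12\big(\kappa(P_{\bL_s})-\kappa(\rho P_{\bL_s})\big),\qquad s\ge0 .
\]
Almost surely, $G_s$ has jumps of size $1$, and it tends to $0$ as $s\to0$ and to $g$ as $s\to\infty$.
\end{theorem}

Apart from the formula for $G_s$, this is \cite[Theorem 1.8]{FLT}. An explicit formula is given there for $g=1$.

\subsection{Outline of the paper}
Section \ref{sec:tours} contains the count of trisections and the genus $0$ estimate. Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}. Section \ref{sec:rot} establishes the continuity of $R^g$, and Theorem \ref{thm:main} follows in Section \ref{sec:scaling}. Section \ref{sec:genus}, on which nothing else depends, proves Theorem \ref{thm:genus}.

\section{Factorizations and their tours}\label{sec:tours}

\subsection{The tour and its trisections}
Let $(t_1,\dots,t_m)$, with $m\ge2$, be a list whose entries are transpositions or the identity, and put $\pi_k=t_1\cdots t_k$. We call the elements of $[n]$ \emph{sites}, and the pairs $(x,k)\in[n]\times\Z/m\Z$ \emph{cells}. The \emph{successor} of the cell $(x,k)$ is $(t_k(x),k+1)$.

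In $m$ steps one goes from $(x,1)$ to $(\pi_m(x),1)$. Hence the successor map is a single cycle if and only if $\pi_m$ is an $n$-cycle. In that case, the \emph{tour} lists all the cells starting from $(1,1)$, and the cell reached after $j$ steps, $0\le j<nm$, receives the \emph{rank} $1+j/m$. When $\pi_m=\gamma$, the rank of $(x,k)$ is
\begin{equation}\label{eq:rank}
\theta(x,k)=\pi_{k-1}^{-1}(x)+\frac{k-1}{m}\qquad(1\le k\le m).
\end{equation}
In particular $\theta(x,1)=x$, and two cells with the same index $k$ have ranks that differ by an integer.

\begin{definition}
A cell $(x,k)$ is a \emph{descent} if $\theta(x,k+1)<\theta(x,k)$. A descent is a \emph{trisection} if $(x,k+1)$ is not the cell of smallest rank at the site $x$.
\end{definition}

At a site without trisection, the ranks thus increase, cyclically in $k$, from their minimum to their maximum. The next statement is Chapuy's trisection lemma \cite[Lemma 3]{Cha11} in our setting.

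\begin{lemma}\label{lem:tri}
An element of $\cF^g_n$, possibly padded with identity entries, has exactly $2g$ trisections.
\end{lemma}

\begin{proof}
The cell $(x,k+1)$ is the successor of $(t_k(x),k)$. So $(x,k)$ is a descent in exactly two cases, which exclude each other: either $\theta(t_k(x),k)<\theta(x,k)$, or $(t_k(x),k)$ is the last cell of the tour. The first case occurs once for each transposition, and the second once in all. This makes $n+2g$ descents. At each of the $n$ sites, exactly one of them leads to the minimum.
\end{proof}

\subsection{Local sites in genus $0$}
From now on, $K=\lceil n^{1/4}\rceil$.

\begin{definition}
A site $x$ of a factorization is \emph{local} if $|\pi_k^{-1}(x)-x|\le K$ for all $k$.
\end{definition}

Padding with identities does not affect this property. By \eqref{eq:rank}, the ranks at a local site $x$ lie in $[x-K,x+K+1)$. The site $1$ is not local for large $n$, since $\gamma^{-1}(1)=n$.

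For a transposition $t=(i\,j)$, set $|t|=\min(|i-j|,n-|i-j|)$.

\begin{lemma}\label{lem:zero}
Write $\rF^0_n=(t_1,\dots,t_{n-1})$. Uniformly in $n$, $k$ and $d\ge 1$,
\begin{equation}\label{eq:length}
\P(|t_k|=d)=O(d^{-3/2}).
\end{equation}
Moreover, the expected number of nonlocal sites of $\rF^0_n$ is $O(K+n/\sqrt K)=o(n)$.
\end{lemma}

\begin{proof}
The first part follows \cite[Corollary 1.2]{FK}. Put $u_k=\pi_{k-1}t_k\pi_{k-1}^{-1}$. Replacing $(t_1,\dots,t_k)$ by
\[
(u_k,t_1,\dots,t_{k-1})\qquad\text{or by}\qquad(t_k,\;t_kt_1t_k,\;\dots,\;t_kt_{k-1}t_k)
\]
defines two bijections of $\cF^0_n$. Hence $u_k$ and $t_k$ both have the law of $t_1$. If $t_1=(i\;\,i+d)$, the other factors form a shuffle of minimal factorizations of two disjoint cycles of lengths $d$ and $n-d$. By the formulas of D\'enes and Stirling,
\[
\P\big(t_1=(i\;\,i+d)\big)=\binom{n-2}{d-1}\frac{d^{d-2}(n-d)^{n-d-2}}{n^{n-2}}=O\Big(\frac{n^{1/2}}{d^{3/2}(n-d)^{3/2}}\Big).
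\]
At most $n$ transpositions satisfy $|t|=d$, and \eqref{eq:length} follows, for $u_k$ as well as for $t_k$.

The value $\pi_k^{-1}(x)$ differs from $\pi_{k-1}^{-1}(x)$ only when $t_k$ moves $x$, and the two values are then exchanged by $u_k$. So a nonlocal site $x$ with $K<x\le n-K$ satisfies
\[
\sum_{k:\,t_k(x)\ne x}\min(|u_k|,K)\ge K .
\]
Summing over $x$, there are at most $2K+\frac2K\sum_k\min(|u_k|,K)$ nonlocal sites. By \eqref{eq:length}, each term of the last sum has expectation $O(\sqrt K)$.
\end{proof}

\section{Asymptotic uniformity of the algorithm}\label{sec:gen}

\subsection{Regular inputs}
Let $g\ge1$ and $m=n-1+2g$, with $n$ large. An \emph{input} is a tuple $(F,v,w,a,b,c)$ as in the definition of $\Lambda$. We pad $F$ with identities at positions $v$ and $w$, and let $\theta$ be the rank function of this list of length $m$.

\begin{definition}
The input is \emph{regular} if $a,b,c$ are local in $F$, if $b-a>2K$ and $c-b>2K$, and if the padded list has no trisection at the site $a$.
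\end{definition}

For a regular input, all ranks at $a$ are smaller than all ranks at $b$, which are smaller than all ranks at $c$. Write $\{v,w\}=\{p,q\}$ with $\theta(a,p)<\theta(a,q)$, and set
\[
r_1=\theta(a,p)\ <\ r_2=\theta(a,q)\ <\ r_3=\theta(b,p)\ <\ r_4=\theta(c,q).
\]
These four numbers are within $K+1$ of $a,a,b,c$ respectively. They cut the tour into five blocks, with ranks in
\[
I_0=[1,r_1],\quad I_1=(r_1,r_2],\quad I_2=(r_2,r_3],\quad I_3=(r_3,r_4],\quad I_4=(r_4,n+1).
\]

\begin{proposition}\label{prop:surgery}
The following statements hold.
\begin{enumerate}
\item[(i)] On a regular input the algorithm succeeds, and $\sigma$ is the restriction to $[n]$ of
\begin{equation}\label{eq:sigma}
\Sigma(x)=\begin{cases}
x&\text{if }x\in I_0\cup I_4,\\
x+r_4-r_2&\text{if }x\in I_1,\\
x+r_4-r_2+r_1-r_3&\text{if }x\in I_2,\\
x+r_1-r_3&\text{if }x\in I_3.
\end{cases}
\end{equation}
\item[(ii)] For a regular input, the output has at most $3(4K+1)$ more nonlocal sites than $F$.
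\item[(iii)] Each $F'\in\cF^g_n$ is the output of at most $2g$ regular inputs.
\end{enumerate}
\end{proposition}

Formula \eqref{eq:sigma} corresponds to \cite[Proposition 3.14]{FLT}.

\begin{proof}
(i) Replacing the identity at position $k$ by $(x\,y)$ exchanges the successors of $(x,k)$ and $(y,k)$, and changes nothing else.

Suppose that we put $(a\,c)$ at position $p$ and $(a\,b)$ at position $q$. The orbit of $(1,1)$ then jumps from $(a,p)$ to the old successor of $(c,p)$, and closes up without visiting $(a,q)$. So the product is not an $n$-cycle.

Put instead $(a\,b)$ at position $p$ and $(a\,c)$ at position $q$. The orbit of $(1,1)$ now runs through the blocks in the order
\begin{equation}\label{eq:order}
I_0,\ I_3,\ I_2,\ I_1,\ I_4 ,
\end{equation}
and visits every cell. This is therefore the list selected by the algorithm. The map $\Sigma$ is the rearrangement \eqref{eq:order} of the ranks, and conjugation by $\sigma$ only renames the sites, keeping the starting cell $(1,1)$. Hence the rank function $\theta'$ of the output satisfies
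\begin{equation}\label{eq:newrank}
\theta'(\sigma(x),k)=\Sigma(\theta(x,k)).
\end{equation}
Taking $k=1$ gives $\sigma(x)=\Sigma(x)$.

(ii) Let $x$ be a local site at distance more than $2K$ from $a$, $b$ and $c$. All its cells lie in one block, so \eqref{eq:newrank} gives $\theta'(\sigma(x),k)-\sigma(x)=\theta(x,k)-x$ for all $k$. By \eqref{eq:rank}, the site $\sigma(x)$ satisfies the condition of locality for the partial products of index $0,\dots,m-1$. It also does for the full product $\gamma$, because $\sigma(x)\neq1$.

(iii) Consider a regular input with output $F'$, and put $y=\sigma(a)$. Since $a$ has no trisection, the cells $(a,p+1),\dots,(a,q)$, with indices taken cyclically, lie in $I_1$. The cell $(a,p)$ lies in $I_0$. The cell $(a,q+1)$ is the old successor of $(a,q)$, so it lies in $I_2$. By \eqref{eq:order},
\[
\theta'(y,p)<\theta'(y,q+1)<\theta'(y,k)\qquad\text{for }k=p+1,\dots,q .
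\]
This shows that $(y,q)$ is a trisection of $F'$. It also shows that $p$ is the first index $k$ in the sequence $q-1,q-2,\dots$ such that $\theta'(y,k)<\theta'(y,q+1)$.

Thus $F'$ and the trisection $(y,q)$ determine $\{v,w\}$. Deleting these two entries from $F'$ leaves a list with product $(\sigma(1)\,\sigma(2)\cdots\sigma(n))$. As $\sigma(1)=1$, this determines $\sigma$, hence $F$ and $a,b,c$. We conclude by Lemma \ref{lem:tri}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
We prove the theorem by induction on $g$, together with the statement
\begin{center}
$(H_g)$:\quad the expected number of nonlocal sites of $\rF^g_n$ is $o(n)$.
\end{center}
Lemma \ref{lem:zero} gives $(H_0)$. Assume $(H_{g-1})$. The set $\{a,b,c\}$ is uniform and independent of $(F,v,w)$, and at most $2(g-1)$ sites carry a trisection. Therefore
\begin{equation}\label{eq:regular}
\text{a uniform input is regular with probability }1-o(1).
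\end{equation}
By \eqref{eq:count}, the number of inputs is
\[
N=|\cF^{g-1}_n|\binom m2\binom n3=2g\,|\cF^g_n|\,\big(1+O(1/n)\big).
\]
By Proposition \ref{prop:surgery} (iii), the probability that the input is regular and produces a given $F'$ is at most $2g/N$. Summing over $F'$ the excess above $1/|\cF^g_n|$, we get
\[
d_{TV}\big(\Lambda(\rF^{g-1}_n),\rF^g_n\big)\le\P(\text{the input is not regular})+\Big(\frac{2g\,|\cF^g_n|}{N}-1\Big)_+=o(1).
\]
Together with \eqref{eq:regular} and Proposition \ref{prop:surgery} (ii), this gives $(H_g)$ and completes the induction. The second assertion of the theorem follows because applying $\Lambda$ does not increase total variation distances. \qed

\begin{remark}
Running the same proof with $K=\lceil n^{2/3}\rceil$ shows that both distances in Theorem \ref{thm:gen} are $O(n^{-1/3})$.
\end{remark}

\section{Laminations and rotations}\label{sec:rot}

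\subsection{Cut points}
Given the first $i-1$ triples, $\Psi^{i-1}$ is a measure preserving bijection of $\T$. Hence $E$ is distributed as a set of $3g$ independent uniform points, independent of $(\bL_s)$. We may assume that they are distinct and irrational. The map $\Psi^i$ is a rotation on each arc of $\T\setminus(E_1\cup\dots\cup E_i)$.

Put $D_i=A_i+C_i-B_i$. The map $\Psi_i$ sends $\{A_i,B_i,C_i\}$ onto $\{A_i,D_i,C_i\}$. Its pairs of one-sided limits at $A_i$, $B_i$, $C_i$ are $(A_i,D_i)$, $(C_i,A_i)$, $(D_i,C_i)$. Since the sets $E_j$ are disjoint, a point of $E_i$ meets a discontinuity only at step $i$. Therefore
\begin{equation}\label{eq:triangle}
\text{the chords }\ch{\Psi(x-)}{\Psi(x+)},\ x\in E_i,\text{ are the sides of the triangle with vertex set }\Psi(E_i).
\end{equation}

\begin{lemma}\label{lem:brownian}
Almost surely, the following statements hold.
\begin{enumerate}
\item[(i)] If sieves $L_n$ converge to $L\subset\bL_\infty$, then the chords of $L$ are exactly the limits of sequences of chords of $L_n$.
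\item[(ii)] For each $x\in E$, there are leaves $\ch yz$ with $y<x<z$ and $z-y$ arbitrarily small.
\item[(iii)] No nondegenerate chord of $\bL_\infty$ ends in $E$, and $R^g(\bL_\infty)$ contains the chords \eqref{eq:triangle}.
\end{enumerate}
\end{lemma}

The presence of these triangles in the limit was observed in \cite[Lemma 5.3]{FLT}.

\begin{proof}
We first check that every nondegenerate chord $I$ of $\bL_\infty$ is a leaf. Suppose not. Each interior point $z$ of $I$ then lies on a unique leaf, which crosses $I$. This leaf depends continuously on $z$, because the family of leaves is closed. Let $z$ run over a closed segment inside $I$, and apply the intermediate value theorem on the lines parallel and close to $I$. We see that these leaves cover a neighbourhood of the midpoint of the segment. This is impossible, as $\bL_\infty$ has empty interior. In particular, the chords of $\bL_\infty$ do not cross.

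(i) A limit of chords of $L_n$ is contained in $L$. Conversely, let $I$ be a nondegenerate chord of $L$, and choose chords $I_n$ of $L_n$ whose distance to the midpoint of $I$ tends to $0$. Every subsequential limit of $I_n$ is a chord of $\bL_\infty$ through this midpoint, so it equals $I$. The degenerate case is trivial.

(ii) For fixed $x\in(0,1)$, almost surely $\be$ takes values below $\be(x)$ arbitrarily close to $x$ on both sides. For $0<h<\be(x)$, the endpoints of the component of $\{\be>h\}$ containing $x$ form a leaf. This component shrinks to $x$ as $h\uparrow\be(x)$. It remains to use the independence of $E$ and $\be$.

(iii) A nondegenerate chord ending at $x\in E$ would cross the short leaves of (ii). The images of these leaves under $\Psi$ converge to $\ch{\Psi(x-)}{\Psi(x+)}$.
\end{proof}

\subsection{Continuity of the rotation}
We work on the event of Lemma \ref{lem:brownian}. A nondegenerate chord \emph{passes over} $x$ if $x$ belongs to a shortest closed arc joining its endpoints. For $0<\eta<1/2$, a sieve is \emph{$\eta$-safe} if none of its chords of length less than $\eta$ passes over a cut point.

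\begin{proposition}\label{prop:cont}
Let $L_n$ be sieves converging to $L\subset\bL_\infty$. Then $R^g(L_n)\to R^g(L)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $L=\bL_\infty$;
\item[(ii)] all the $L_n$ are $\eta$-safe for some fixed $\eta$. In this case $L$ is also $\eta$-safe.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, we may assume that $R^g(L_n)$ has a limit $X$. A nondegenerate chord of $L$ is a limit of chords of $L_n$, and its endpoints are outside $E$, so $\Psi$ is continuous at both of them. This gives $R^g(L)\subset X$. It also gives the last assertion of (ii), because if the limit chord is shorter than $\eta$ and passes over a cut point, the same is eventually true of its approximations.

Conversely, each point of $X$ lies on a subsequential limit $J$ of chords $\ch{\Psi(x_n)}{\Psi(y_n)}$, where $\ch{x_n}{y_n}$ is a chord of $L_n$ converging to a chord $\ch xy$ of $L$. If $x,y\notin E$, then $J=\ch{\Psi(x)}{\Psi(y)}\subset R^g(L)$. Otherwise $x=y\in E$, by Lemma \ref{lem:brownian} (iii). Then $J$ is either a point of the circle or the chord $\ch{\Psi(x-)}{\Psi(x+)}$. In case (i), this chord is contained in $R^g(L)$. In case (ii) it cannot arise, since $\ch{x_n}{y_n}$ would eventually pass over $x$. Hence $X\subset R^g(L)$.
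\end{proof}

\section{Proof of the scaling limit theorem}\label{sec:scaling}

\subsection{The coupling}
For $g=0$, Theorem \ref{thm:main} is Theorem \ref{thm:zero}, so let $g\ge1$. By Skorokhod's representation theorem, we assume that the convergence in Theorem \ref{thm:zero} is almost sure. Write $F_0=\rF^0_n$ and $L_n(s)=\X_{s\sqrt n}(F_0)$. Then $L_n(\infty)\to\bL_\infty$, and there are increasing homeomorphisms $\lambda_n$ of $\R_+$, tending to the identity locally uniformly, such that
\begin{equation}\label{eq:sko}
\sup_{s\le M}d_H\big(L_n(\lambda_n(s)),\bL_s\big)\to0\qquad\text{for every }M .
\end{equation}

Take the triples $(A_i,B_i,C_i)$ independent of all this. Define $F_i=\Lambda(F_{i-1})$ for $i=1,\dots,g$, using independent insertion positions and
\[
(a,b,c)=\big(\lceil nA_i\rceil,\lceil nB_i\rceil,\lceil nC_i\rceil\big).
\]
If two of these integers coincide, we resample them uniformly; almost surely this does not happen for large $n$. By Theorem \ref{thm:gen}, it is enough to prove Theorem \ref{thm:main} with $F_g$ in place of $\rF^g_n$.

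Fix $\delta\in(0,1/2)$, and set $T_n=\sqrt n\log n$, $\eps_n=n^{-2/3}$ and $\eta_M=\delta^2M^{-6}$. Note that $K/n=o(\eps_n)$ and $T_n\eps_n\to0$. Let $\Omega_n$ be the event that
\begin{enumerate}
\item[(a)] the $g$ inputs are regular, and all insertion positions exceed $T_n$;
\item[(b)] the endpoints of the chords of $F_0|_{T_n}$ are at distance at least $\eps_n$ from $E$;
\item[(c)] $L_n(M)$ is $\eta_M$-safe for every integer $M\ge1$.
\end{enumerate}

\begin{lemma}\label{lem:omega}
We have $\limsup_n\P(\Omega_n^c)=O(\delta)$.
\end{lemma}

\begin{proof}
Condition (a) fails with probability $o(1)$, by \eqref{eq:regular} and Theorem \ref{thm:gen}. The cut points are uniform and independent of $F_0$, so (b) fails with probability $O(T_n\eps_n)$. For the same reason, a chord of length $d/n<1/2$ passes over a cut point with probability at most $3gd/n$. By \eqref{eq:length}, the probability that $L_n(M)$ is not $\eta_M$-safe is
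\[
O\Big(M\sqrt n\sum_{d<\eta_Mn}d^{-3/2}\,\frac dn\Big)=O\big(M\sqrt{\eta_M}\big)=O(\delta M^{-2}).
\]
We sum this bound over $M$.
\end{proof}

In Sections \ref{ssec:relabel} and \ref{ssec:end}, we fix an outcome satisfying the almost sure properties above, and \emph{$n$ tends to infinity along the integers for which $\Omega_n$ holds}, assuming that there are infinitely many.

\subsection{The relabelling}\label{ssec:relabel}
Let $\sigma_i$ be the permutation used at step $i$, and put $\phi_n=\sigma_g\circ\dots\circ\sigma_1$. We view these as permutations of the grid $\frac1n\Z/\Z\subset\T$. The chords of $F_g$ are the images under $\phi_n$ of the chords of $F_0$, together with two \emph{added} chords for each step.

\begin{lemma}\label{lem:phi}
The following statements hold for large $n$.
\begin{enumerate}
\item[(i)] On each arc at distance at least $\eps_n$ from $E$, the map $\phi_n$ is a rotation, and it differs from $\Psi$ by $O(K/n)$.
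\item[(ii)] The map $\phi_n$ sends points at distance $o(1)$ from $E_i$ to points at distance $o(1)$ from $\Psi(E_i)$. In $F_g$, the endpoints of the chords added at step $i$ are also at distance $o(1)$ from $\Psi(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We read two facts from \eqref{eq:sigma}. First, on each arc at distance more than $(K+2)/n$ from $\{A_i,B_i,C_i\}$, the map $\sigma_i$ is a rotation within $O(K/n)$ of $\Psi_i$. Second, $\sigma_i$ sends points at distance $o(1)$ from $\{A_i,B_i,C_i\}$ to points at distance $o(1)$ from $\{A_i,D_i,C_i\}$.

The bijection $\Psi^{i-1}$ is a rotation near each point of $E_i$. So it sends an arc as in (i) to an arc at distance at least $\eps_n$ from $\{A_i,B_i,C_i\}$. Since $K/n=o(\eps_n)$, statement (i) follows from the first fact by induction on the steps.

For (ii), the first $i-1$ steps bring a point close to $E_i$ to a point close to $\{A_i,B_i,C_i\}$, by the first fact. This is also where the added chords are inserted. Step $i$ moves these points close to $\{A_i,D_i,C_i\}=\Psi^i(E_i)$. As $E_i$ is disjoint from the later sets $E_j$, the first fact applies again to the remaining steps.
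\end{proof}

\subsection{End of the proof}\label{ssec:end}
\emph{The final sieve.}
Call a chord of $F_0$ \emph{exceptional} if it has an endpoint at distance less than $\eps_n$ from $E$. Any subsequential limit of exceptional chords is a chord of $\bL_\infty$ ending in $E$. By Lemma \ref{lem:brownian} (iii), it is reduced to a point of $E$. Hence the sieve $L'_n$ formed by the circle and the other chords of $F_0$ still converges to $\bL_\infty$.

By Proposition \ref{prop:cont} (i), $R^g(L'_n)\to R^g(\bL_\infty)$. By Lemma \ref{lem:phi} (i), the same limit is obtained if the chords of $L'_n$ are moved by $\phi_n$ instead of $\Psi$. The remaining chords of $F_g$ are the added chords and the images of the exceptional ones. By Lemma \ref{lem:phi} (ii), each of them has both endpoints close to the same set $\Psi(E_i)$. So they can accumulate only on the circle and on the chords \eqref{eq:triangle}, all of which lie in $R^g(\bL_\infty)$. Therefore
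\begin{equation}\label{eq:final}
\X(F_g)\to R^g(\bL_\infty).
\end{equation}

\emph{The process.}
Fix an integer $M\geq 1$ and put $\eta=\eta_{M+1}$. For large $n$ we have $\lambda_n(M)\le M+1$. By (c), $L_n(\lambda_n(s))$ is then $\eta$-safe for all $s\le M$. So is $\bL_s$, by \eqref{eq:sko} and Proposition \ref{prop:cont} (ii). By compactness and \eqref{eq:sko}, we obtain the following.
\begin{itemize}
\item[$(*)$] From any sequence $s_n\le M$ one can extract a subsequence along which the $\eta$-safe sieves $L_n(\lambda_n(s_n))$ and $\bL_{s_n}$ converge to a common limit $L\subset\bL_\infty$.
\end{itemize}
By Proposition \ref{prop:cont} (ii), the images of both sequences under $R^g$ converge to $R^g(L)$. Since $s_n$ is arbitrary, the distance between $R^g(L_n(\lambda_n(s)))$ and $R^g(\bL_s)$ tends to $0$ uniformly in $s\le M$.

By (a), $F_g|_{T_n}$ is the image of $F_0|_{T_n}$ under $\phi_n$. By (b) and Lemma \ref{lem:phi} (i), it follows that $d_H\big(\X_k(F_g),R^g(\X_k(F_0))\big)=O(K/n)$ for $k\le T_n$. Hence
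\begin{equation}\label{eq:process}
\sup_{s\le M}d_H\big(\X_{\lambda_n(s)\sqrt n}(F_g),R^g(\bL_s)\big)\to0\qquad\text{for every }M .
\end{equation}

\emph{Conclusion.}
By \eqref{eq:process}, $s\mapsto R^g(\bL_s)$ is a locally uniform limit of c\`adl\`ag functions whenever $\Omega_n$ holds infinitely often. This event has probability $1-O(\delta)$ and $\delta$ is arbitrary, so the limit process is almost surely c\`adl\`ag.

Let $\Delta_n$ be the sum of $d_H(\X(F_g),R^g(\bL_\infty))$ and of the Skorokhod distance between the processes $(\X_{s\sqrt n}(F_g))_{s\ge0}$ and $(R^g(\bL_s))_{s\ge0}$, with $\Delta_n=1$ if $F_g=\dag$. By \eqref{eq:final} and \eqref{eq:process}, $\Delta_n\mathbf 1_{\Omega_n}\to0$ almost surely. Lemma \ref{lem:omega} gives $\limsup_n\P(\Delta_n>\eps)=O(\delta)$ for every $\eps>0$. Letting $\delta\to0$, we see that $\Delta_n\to0$ in probability. This proves Theorem \ref{thm:main}. \qed

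\section{The genus process}\label{sec:genus}

\subsection{A formula for the genus of a prefix}
Let $f=(t_1,\dots,t_k)$ have product $\pi$. The least number of transpositions that complete $f$ to a factorization of $\gamma$ is $n-\kappa(\gamma\pi^{-1})$. Therefore, as in \cite[Lemma 7.1]{FLT},
\begin{equation}\label{eq:genus}
2G(f)=k+1-\kappa(\gamma\pi^{-1}).
\end{equation}
Inserting into the cycle $\gamma$ a new point, fixed by all the $t_j$, only inserts it into a cycle of $\gamma\pi^{-1}$. So in \eqref{eq:genus} we may replace $\gamma$ by the successor map $\gamma_U$ of any circularly ordered finite set $U$ that contains the points moved by the $t_j$, in their given circular order.

We keep the setting of Sections \ref{ssec:relabel} and \ref{ssec:end}; the case $g=0$ is trivial.

\begin{lemma}\label{lem:genus}
For large $n$ and all $k\le T_n$, we have $2G(F_g|_k)=\kappa(P)-\kappa(\rho P)$, where $P=P_{\X_k(F_0)}$.
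\end{lemma}

\begin{proof}
We may take $k$ to be an integer. Write $F_0|_k=(t_1,\dots,t_k)$, with product $\pi$, and let $S\subset\T$ be the set of endpoints of its chords. Put $U=S\cup E$ and $\tau=\gamma_U\pi^{-1}$. As $F_0|_k$ has genus $0$, we have $\kappa(\tau)=k+1$.

By (b) and Lemma \ref{lem:phi} (i), the maps $\phi_n$ and $\Psi$ put $S$ in the same circular order. Indeed, both are rotations on each arc at distance at least $\eps_n$ from $E$, and $\Psi$ sends distinct maximal such arcs to arcs at distance at least $2\eps_n\gg K/n$ from each other.

The exchange $\Psi_i$ alters only three successors: $A_i$, $B_i$, $C_i$ receive the former successors of $B_i$, $C_i$, $A_i$ respectively. Hence the circular order that $\Psi$ induces on $U$ has successor map $\rho\gamma_U$. By \eqref{eq:genus},
\[
2G(F_g|_k)=\kappa(\tau)-\kappa(\rho\tau).
\]

We now recall the classical description of $\tau=\gamma_Ut_k\cdots t_1$ (see \cite{Bia}). Since $\kappa(\tau)=k+1$, each of these $k$ multiplications splits a cycle. Multiplying by $(x\,y)$ splits a circularly ordered cycle into its intersections with the arcs $[x,y)$ and $[y,x)$. By induction, the cycles remain circularly ordered and noncrossing, and each chord splits one cycle and has every other cycle on one side. So two points of $E$ are in the same cycle of $\tau$ exactly when no chord separates them.

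The first return map of $\tau$ to $E$ is therefore $P$, and that of $\rho\tau$ is $\rho P$. The cycles that avoid $E$ are the same for $\tau$ and $\rho\tau$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:genus}}
Suppose that $\eta$-safe sieves $L_n$ converge to $L\subset\bL_\infty$. We claim that, for large $n$, $L_n$ and $L$ separate the same pairs of cut points. A separating chord of $L$ is a limit of chords of $L_n$, which eventually separate the same pair. Conversely, a separating chord of $L_n$ passes over a cut point, so it has length at least $\eta$. A subsequential limit of such chords is a nondegenerate chord of $L$. Its endpoints are outside $E$, so it still separates the pair.

We apply the claim to both sequences in $(*)$ and use Lemma \ref{lem:genus}. For every $M$ and all large $n$, this gives
\[
G\big(F_g|_{\lambda_n(s)\sqrt n}\big)=G_s\qquad\text{for all }s\le M .
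\]
Convergence in distribution follows as at the end of Section \ref{ssec:end}.

By \eqref{eq:genus}, adding a transposition to a list increases its genus by $0$ or $1$. The last display thus shows that $(G_s)$ is almost surely c\`adl\`ag, starts from $0$, and has jumps of size $1$. Finally, by Lemma \ref{lem:brownian} (ii), any two cut points are separated by a chord of $\bL_\infty$. By Lemma \ref{lem:brownian} (i), they are separated by a chord of $\bL_s$ for large $s$. Then $P_{\bL_s}$ is the identity, and $G_s=(3g-g)/2=g$. \qed

\end{document}
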